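\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\rmd}{\text{d}}
\newcommand{\rme}{\text{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{result}{Result}

\begin{document}
\title{Exact Long-Time Laws of Diffusion in a Globally Coupled Hamiltonian System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time momentum correlation $C$ of $N$ globally coupled rotators is obtained from the Lenard--Balescu equation for a test rotator, on the scale $\tau=t/N$. At every magnetized equilibrium, $\ln C\sim-(\ln\tau)^3/[27(\ln\ln\tau)^2]$. Diffusion is then normal, and its coefficient diverges at the critical energy as the square root of a logarithm. In homogeneous states with tails $\exp(-\gamma|p|^\delta)$, the accepted law $(\ln\tau)^{2/\delta}/\tau$ must be replaced by $(\ln\tau)^{5/\delta-3}/\tau$, so that diffusion is normal if and only if $\delta>5/2$. For the water bag, the diffusion coefficient and the decay rate are found in closed form. A separate bound, proved from Hamilton's equations at finite $N$, excludes stretched exponential mixing on the time scale $N$.
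\end{abstract}
\maketitle

\section{Introduction}

Hamiltonian systems with long-range forces relax slowly, and the motion of a single particle reflects this slowness. The standard example is the system of globally coupled rotators, or Hamiltonian mean-field model \cite{AR}, in which superdiffusion of the phases was reported by Latora et al.\ \cite{LRR}.

Yamaguchi \cite{Y} simulated the relaxation from a homogeneous water bag to a magnetized equilibrium. He concluded that diffusion is anomalous exactly when the state is neither stationary nor quasi-stationary. In both end states he fitted the momentum correlation by a stretched exponential with a time scale proportional to $N$, and he left its origin open.

Bouchet and Dauxois \cite{B,BD} then derived a Fokker--Planck equation for a test rotator in a homogeneous state. For momentum tails $\exp(-\gamma|p|^\delta)$ they deduced the decay $(\ln\tau)^{2/\delta}/\tau$, with $\tau=t/N$, and hence weakly anomalous diffusion for all $\delta$. This law was compared with simulations in Ref.~\cite{YBD} and has become the accepted description \cite{CDR}.

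That analysis covers neither state of Ref.~\cite{Y}, because the water bag has no tails and the equilibrium is not homogeneous. Diffusion coefficients in action are available for magnetized states \cite{BM,FB}, but to our knowledge the long-time correlation has not been extracted from them.

Here we determine the long-time law in all these cases. The main finding is that any nonzero magnetization changes the way in which a fast rotator slows down: it resonates with high harmonics of much slower rotators. The resulting decay is faster than every power and slower than every stretched exponential, with a leading form independent of temperature. Equilibrium diffusion is therefore normal below the critical energy, while it is anomalous above. We also correct the logarithmic exponent of Ref.~\cite{BD}, which reverses its conclusion for $\delta>5/2$.

Results 1--4 below are exact consequences of the kinetic equation. As in Refs.~\cite{BD,YBD,BM}, we take this equation as the description of the limit $N\to\infty$ at fixed $\tau$; its mathematical derivation is a separate problem \cite{DSR,BLB}. Result 5 uses no kinetic assumption.

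Section~\ref{sec:model} sets up the problem. Section~\ref{sec:relax} estimates the relaxation rate of a rotator in the magnetized state. The laws of diffusion are derived in Sec.~\ref{sec:diff} and summarized in Sec.~\ref{sec:sum}.

\section{Model, Kinetic Equation and Observed Quantities}
\label{sec:model}

The Hamiltonian is
\begin{equation}
H=\sum_{j=1}^N\frac{p_j^2}{2}+\frac1{2N}\sum_{i,j=1}^N[1-\cos(\theta_i-\theta_j)],
\label{H}
\end{equation}
and $U=H/N$. The magnetization is $M=|N^{-1}\sum_j\rme^{i\theta_j}|$. At equilibrium with temperature $T=1/\beta$, one has $M=I_1(\beta M)/I_0(\beta M)$ and $2U=T+1-M^2$. The state is magnetized for $T<1/2$, that is for $U<U_c=3/4$, and $M^2\propto U_c-U$ near the transition \cite{AR}.

To leading order each rotator is a pendulum of energy $h=p^2/2-M\cos\theta$, where $\theta$ is measured from the direction of the magnetization. Let $J$ be its action, $\Omega=\rmd h/\rmd J$ its frequency, and $F(J)$ the stationary probability density. The density $g$ of a test rotator obeys \cite{BD,Hey,Cha,BM}
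\begin{equation}
\partial_\tau g=\partial_J\left[FD\,\partial_J(g/F)\right].
\label{FP}
\end{equation}
In a stable homogeneous state with even momentum density $f$, we have $J=p$, $F=f$ and \cite{BD}
\begin{equation}
D=\frac{\pi f(p)}{2|\epsilon(p)|^2},\quad
\epsilon(p)=1+\frac12\int\frac{f'(q)\,\rmd q}{q-p-i0}.
\label{Dhom}
\end{equation}
In a magnetized state there are one librating and two rotating families of orbits. At the separatrix, $g/F$ is continuous and the flux is conserved \cite{FW}. The coefficient $D$ is given in Sec.~\ref{sec:relax}.

On the scale $\tau$ the phase advances with the orbit average $v$ of the momentum. It equals $\pm\Omega$ for rotation and $0$ for libration. We study the correlation $C(\tau)=\langle v(\tau)v(0)\rangle$ and the mean square displacement
\begin{equation}
\sigma_\theta^2=2N^2\int_0^\tau(\tau-s)C(s)\,\rmd s .
\label{msd}
\end{equation}
Diffusion is called normal if $\kappa=\int_0^\infty C\,\rmd\tau$ is finite, in which case $\sigma_\theta^2\sim2\kappa Nt$. Throughout, $\sim$ means that the ratio tends to one, $\lesssim$ and $\asymp$ are one- and two-sided bounds up to constants, and $c$ is a positive constant which may change from line to line.

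Since $v$ is odd under $p\to-p$, only the family of positive rotations $J>J_s$ is needed, with an absorbing boundary at the separatrix $J_s$. In a homogeneous state $J_s=0$. With $(u,w)=\int_{J_s}^\infty uwF\,\rmd J$, we have
\begin{equation}
C(\tau)=2(v,\rme^{-\tau A}v),
\label{C}
\end{equation}
where $A\ge0$ is the self-adjoint operator of the quadratic form
\begin{equation}
\cE(u)=\int_{J_s}^\infty FD\,u'^2\,\rmd J,\qquad u(J_s)=0 .
\end{equation}
The semigroup $\rme^{-\tau A}$ preserves positivity and contracts the norm $\|\cdot\|_r$ of every space $L^r(F\,\rmd J)$.

Two consequences will be used repeatedly. First, $\kappa=2\sup_u[2(v,u)-\cE(u)]$, and $(v,u)=\int Wu'\,\rmd J$ with $W(J)=\int_J^\infty vF\,\rmd J'$. Maximizing pointwise in $u'$ gives
\begin{equation}
\kappa=2\int_{J_s}^\infty\frac{W^2}{FD}\,\rmd J .
\label{kappa}
\end{equation}
Second, if $0\le u\le v$, positivity and Jensen's inequality for the spectral measure of $u$ give
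\begin{equation}
C(\tau)\ge2(u,\rme^{-\tau A}u)\ge2\|u\|^2\rme^{-\tau\cE(u)/\|u\|^2}.
\label{Jensen}
\end{equation}

\section{Relaxation Process of a Test Rotator}
\label{sec:relax}

This section concerns the magnetized equilibrium, for which $F=\rme^{-\beta h}/[\sqrt{2\pi T}I_0(\beta M)]$. We write $f_T$ for the Maxwellian. Until $T$ is fixed at the end of the section, all constants are uniform in $T_0\le T<1/2$, for any given $T_0>0$.

Let $\alpha$ stand for $x=\cos\theta$ or $y=\sin\theta$, and let $\alpha_n$ be its Fourier coefficients along an orbit. The test rotator feels the fluctuating potential $-x\,\delta M_x-y\,\delta M_y$, whose two components are uncorrelated by reflection symmetry. The Lenard--Balescu coefficient \cite{BM,FB} then reads
\begin{align}
D(J)&=\sum_\alpha\sum_{n\ge1}n^2|\alpha_n|^2
\frac{S_\alpha(n\Omega)}{|1-\chi_\alpha(n\Omega)|^2},
\label{D}\\
S_\alpha(\omega)&=\sum_{\rm families}\sum_{n\ge1}\frac{2\pi}{n}
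\left[Fr|\alpha_n|^2\right]_{\Omega=|\omega|/n},
\label{S}\\
\chi_\alpha(\omega)&=\frac{\beta}{2\pi}\int\frac{\nu S_\alpha(\nu)\,\rmd\nu}{\nu-\omega-i0},
\label{chi}
\end{align}
with $r=|\rmd J/\rmd\Omega|$. Here $S_\alpha$ is the power spectrum of $\alpha$ for independent thermal pendula, and $\chi_\alpha$ is their susceptibility. At $M=0$ these formulas reduce to Eq.~(\ref{Dhom}).

Let $K$ and $K'$ be the complete elliptic integrals of modulus $k$ and $\sqrt{1-k^2}$. For rotation, $k^2=2M/(h+M)$ and $\Omega=\pi\sqrt M/(kK)$. With $\zeta=kK'/\sqrt M$, the Fourier series of the Jacobi functions give
\begin{equation}
|x_n|=\frac{n\Omega^2}{M\sinh n\Omega\zeta},\quad
|y_n|=\frac{n\Omega^2}{M\cosh n\Omega\zeta}.
\label{four}
\end{equation}
For libration, $k^2=(h+M)/2M$, $\Omega=\pi\sqrt M/2K$ and $\zeta=K'/\sqrt M$. The expressions (\ref{four}) are then doubled, and only even $n$ occur for $x$ and odd $n$ for $y$. On each family, $r$ is a bounded positive function of $\Omega/\sqrt M$. Near the separatrix, $K\simeq\ln(4/\sqrt{1-k^2})$ gives for rotation
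\begin{equation}
r\asymp(\sqrt M/\Omega)^3\,\rme^{-2\pi\sqrt M/\Omega}.
\label{sep}
\end{equation}

We call an orbit fast if $\Omega\ge L_0\sqrt M$, where $L_0\ge2$ is a large absolute constant, and slow otherwise. For fast orbits, expansion in $k^2$ gives $h=\Omega^2/2+O(M)$, $r=1+O(M/\Omega^2)$ and $\rme^{-\Omega\zeta}=(M/4\Omega^2)[1+O(M/\Omega^2)]$. Hence
\begin{equation}
|\alpha_n|=\frac n2\left(\frac{M}{4\Omega^2}\right)^{n-1}\rme^{O(nM/\Omega^2)}.
\label{fast}
\end{equation}
Their $n$th harmonic contributes to $S_\alpha(\omega)$ the amount
\begin{equation}
\begin{split}
Q_n&=\pi nf_T(\Omega)\left(\frac{M}{4\Omega^2}\right)^{2n-2}\rme^{O(M+nM/\Omega^2)}\\
&\lesssim nf_T(\Omega)(M/\Omega^2)^{2n-2},\qquad\Omega=\omega/n .
\end{split}
\label{Q}
\end{equation}
Slow orbits have $\zeta\ge c/\sqrt M$. With $\xi=\omega/\sqrt M$, their total contribution is
\begin{equation}
\lesssim\sum_n\frac{\xi^4}{n^3\sinh^2c\xi}\lesssim\rme^{-c\omega/\sqrt M}.
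\label{slow}
\end{equation}

We next control the collective factors in Eq.~(\ref{D}). Since $Q_n\lesssim\exp(-\beta\omega^2/2n^2-n)$, we have $S_\alpha\lesssim\exp(-c|\omega|^{2/3})$. Because $S_\alpha$ is even, $\omega\chi_\alpha$ is given by Eq.~(\ref{chi}) with $\nu^2S_\alpha$ in place of $\nu S_\alpha$. The Hilbert transform is bounded on $L^2$, so $\bar\chi=\max_\alpha|\chi_\alpha|$ satisfies
\begin{equation}
\int(1+\omega^2)\bar\chi(\omega)^2\,\rmd\omega\lesssim1 .
\label{L2}
\end{equation}
For $0<\eta<1$, let $\cB_\eta$ be the set of $\Omega$ such that $\bar\chi(n\Omega)>\eta$ for some $n$. By Chebyshev's inequality its measure obeys
\begin{equation}
|\cB_\eta\cap[X,\infty)|\lesssim\sum_n\frac{1}{n(\eta nX)^2}\lesssim(\eta X)^{-2}.
\label{bad}
\end{equation}
Outside $\cB_\eta$,
\begin{equation}
D\le(1-\eta)^{-2}\sum_{\alpha,n}n^2|\alpha_n|^2S_\alpha(n\Omega).
\label{Dup}
\end{equation}
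In the other direction, the terms $n=1$ give
\begin{equation}
D\ge\frac{D_1}{[1+\bar\chi(\Omega)]^2},\quad
D_1=\sum_\alpha|\alpha_1|^2S_\alpha(\Omega).
\label{Dlow}
\end{equation}

For slow rotations we keep instead the term $n=2$ of Eq.~(\ref{D}) and the term $n=1$ of Eq.~(\ref{S}). The coefficients $|y_1|$ and $|y_2|$ involved are at least $c\Omega^2/M$. Thus
\[
\frac{Fr}{D}\lesssim\frac{M^4}{\Omega^8}\frac{r(\Omega)}{r(2\Omega)}[1+\bar\chi(2\Omega)]^2 .
\]
The factor in front of the bracket is bounded, by Eq.~(\ref{sep}). The separatrix is therefore no barrier:
\begin{equation}
\int_{\text{slow rotations}}\frac FD\,\rmd J\lesssim1 .
\label{nobar}
\end{equation}

Now fix $T<1/2$. We claim that, as $\omega\to\infty$,
\begin{equation}
-\ln S_\alpha(\omega)\sim\Phi(\omega)\equiv(6\beta)^{1/3}(\omega\ln\omega)^{2/3}.
\label{Phi}
\end{equation}
Take a small $\eta>0$. By Eqs.~(\ref{Q}) and (\ref{slow}), the orbits with $\Omega<\omega^{1/3-\eta}$ contribute $\lesssim\exp(-c\omega^{2/3+\eta})$, which is negligible. There are at most $\omega$ other terms, and for them
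\[
-\ln Q_n=\frac{\beta\Omega^2}{2}+\frac{4\omega\ln\Omega}{\Omega}[1+o(1)]+O(\ln\omega).
\]
We use $\ln\Omega\ge(1/3-\eta)\ln\omega$ and
\[
\min_\Omega(\beta\Omega^2/2+a/\Omega)=\tfrac32\beta^{1/3}a^{2/3}.
\]
Letting $\eta\to0$ gives $-\ln S_\alpha\ge[1-o(1)]\Phi$. The opposite bound follows from the single term with $n$ closest to $\omega/\Omega_*$, where
\begin{equation}
\Omega_*=\left(\frac{4\omega\ln\omega}{3\beta}\right)^{1/3}.
\end{equation}
This proves Eq.~(\ref{Phi}).

In a homogeneous state, a rotator of velocity $\omega$ needs partners of the same velocity, whose weight is $\rme^{-\beta\omega^2/2}$. In a magnetized state it uses the far more numerous partners of velocity $\Omega_*$.

For fast orbits $\sum_nn^2|\alpha_n|^2\lesssim1$, and $J\sim\Omega$ at large $J$. Equations (\ref{L2})--(\ref{Phi}) therefore give
\begin{align}
\int_{J_s}^X\frac{\rmd J}{D}&\le\rme^{[1+o(1)]\Phi(X)},
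\label{D1}\\
D(J)&\le\rme^{-[1-o(1)]\Phi(J)}\quad(\Omega\notin\cB_{1/2}),
\label{D2}
\end{align}
as $X$ and $J$ tend to infinity.

\section{Diffusion Process}
\label{sec:diff}

We treat first the magnetized equilibrium and its approach to the critical energy, then the homogeneous states, and finally the system at finite $N$. We abbreviate
\[
\Lambda(\tau)=(\ln\tau)^3/(\ln\ln\tau)^2 .
\]

\subsection{Diffusion at Magnetized Equilibrium}

\begin{result}
For every $0<U<U_c$,
\begin{equation}
\ln C(\tau)\sim-\frac{(\ln\tau)^3}{27(\ln\ln\tau)^2}\qquad(\tau\to\infty).
\label{main}
\end{equation}
In particular, diffusion is normal.
\end{result}

The correlation at time $\tau$ is carried by rotators too fast to have relaxed. Define $X$ by $\Phi(X)=a\ln\tau$ with fixed $a>0$. Then $6\beta X^2\ln^2X=a^3\ln^3\tau$ and $\ln X\sim\frac32\ln\ln\tau$. Hence $\mu=\int_X^\infty F\,\rmd J$ satisfies
\begin{equation}
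-\ln\mu\sim-\ln F(X)\sim\frac{\beta X^2}{2}\sim\frac{a^3}{27}\Lambda(\tau).
\label{mu}
\end{equation}

For the upper bound we use a weak Poincar\'e inequality, in the manner of Ref.~\cite{RW}. Since $F$ decreases and $u(J_s)=0$, the Cauchy--Schwarz inequality gives $Fu^2\le\cE(u)\int_{J_s}^X\rmd J/D$ for $J\le X$. Thus
\[
\|u\|^2\le B\,\cE(u)+\int_X^\infty u^2F\,\rmd J,\quad
B=X\int_{J_s}^X\frac{\rmd J}{D}.
\]
Apply this to $u_s=\rme^{-sA}v$. By H\"older's inequality and contraction, the tail integral is at most $\|v\|_{2/\eta}^2\,\mu^{1-\eta}$. All moments of $v$ are finite. Integrating $\rmd\|u_s\|^2/\rmd s=-2\cE(u_s)$ up to $s=\tau/2$ yields
\[
\tfrac12C(\tau)\le\|v\|^2\rme^{-\tau/B}+\|v\|_{2/\eta}^2\,\mu^{1-\eta}.
\]
For $a=1-\eta$, Eq.~(\ref{D1}) gives $\tau/B\ge\tau^{\eta/2}$ at large $\tau$. The first term is then negligible, and $\limsup\ln C/\Lambda\le-(1-\eta)^4/27$.

For the lower bound take $a=1+\eta$. By Eq.~(\ref{bad}), the estimate (\ref{D2}) holds on at least half of the interval $[X,X+1/X]$. Let $u$ rise from $0$ to $1$ with constant slope on that subset and zero slope elsewhere. Then $0\le u\le v$ for large $X$, and
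\[
\|u\|^2\ge cF(X)/X,\quad
\cE(u)\lesssim XF(X)\,\rme^{-[1-o(1)]\Phi(X)} .
\]
Hence $\tau\cE(u)/\|u\|^2\to0$. Equations (\ref{Jensen}) and (\ref{mu}) give $\liminf\ln C/\Lambda\ge-(1+\eta)^3/27$. Letting $\eta\to0$ proves Result 1.

The energy $U=0.69$ of Ref.~\cite{Y} lies in this range. Its finding of normal diffusion at equilibrium is thus recovered, although the momentum distribution is Gaussian. Its stretched exponential can hold only over a finite range of $\tau$, since the local stretching exponent $\ln(-\ln C)/\ln\tau$ tends to zero.

\subsection{Diffusion near the Critical Energy}

\begin{result}
As $U$ increases to $U_c$,
\begin{equation}
\kappa\sim\frac2\pi\left[\frac13\ln\frac1{U_c-U}\right]^{1/2}.
\label{crit}
\end{equation}
\end{result}

Since $F'=-\beta\Omega F$, we have $W=TF$, and Eq.~(\ref{kappa}) becomes
\begin{equation}
\kappa=2T^2\int_0^\infty\frac{Fr}{D}\,\rmd\Omega .
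\label{kappaeq}
\end{equation}
Define $\Omega_c$ by $M^2\exp(3\beta\Omega_c^2/8)=1$. Near this frequency the second harmonic overtakes the first in $S_\alpha$. We let $M\to0$ at fixed small $\eta$, and note that $Fr=f_T[1+O(M)]$ for $\Omega\ge1$.

For the upper bound we use Eqs.~(\ref{Dlow}) and (\ref{L2}) on three ranges.

(i) The range $\Omega\le1$ contributes $O(1)$ to the integral. This follows from Eq.~(\ref{nobar}) for slow orbits and from $D_1\ge cf_T$ for fast ones.

(ii) For $1\le\Omega\le(1+\eta)\Omega_c$, the term $Q_1$ gives $D_1\ge\frac\pi2f_T[1-O(M)]$. The contribution is at most $\frac2\pi[1+\eta+o(1)]\Omega_c$.

(iii) For larger $\Omega$, the term $Q_2$ gives
\[
Fr/D\lesssim(1+\bar\chi)^2M^{-2}\Omega^4\rme^{-3\beta\Omega^2/8},
\]
and the contribution tends to zero.

For the lower bound, Eqs.~(\ref{Q}) and (\ref{slow}) imply, for $\omega\ge1$,
\[
S_\alpha=\pi f_T(\omega)[1+O(M)]+O(M^2\rme^{-\beta\omega^2/8}+M^4).
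\]
On $1\le\Omega\le(1-\eta)\Omega_c$ the last two terms are $o(f_T)$, by the definition of $\Omega_c$ and because $f_T\ge cM^{8/3}$ there. By Eq.~(\ref{fast}), the terms $n\ge2$ in Eq.~(\ref{Dup}) are $\lesssim M^2[f_T(\Omega)+M^2]=o(f_T)$ as well. Therefore $Fr/D\ge\frac2\pi(1-\eta)^2-o(1)$ on this interval, except on a set of measure $O(\eta^{-2})$.

Letting $\eta\to0$ gives $\kappa\sim4T^2\Omega_c/\pi$. With $T\to1/2$, $\Omega_c^2\sim\frac83\ln(1/M)$ and $M^2\propto U_c-U$, this is Eq.~(\ref{crit}).

\subsection{Diffusion in Homogeneous States with Tails}

\begin{result}
Let $f$ be a stable, even, positive and continuous density with $f\sim f_\infty\exp(-\gamma|p|^\delta)$, where $\gamma,\delta>0$. Assume that $\epsilon$ is continuous, has no real zero and tends to $1$ at infinity. Then
\begin{equation}
C(\tau)\sim\frac{4}{\pi(\gamma\delta)^3\,\tau}
\left(\frac{\ln\tau}{\gamma}\right)^{5/\delta-3}.
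\label{hom}
\end{equation}
Diffusion is normal if and only if $\delta>5/2$.
\end{result}

Define a large momentum $P$ and a slope $b$ by
\[
b=\gamma\delta P^{\delta-1},\qquad\tfrac\pi2b^2f(P)\,\tau=1 .
\]
Then $P\sim(\ln\tau/\gamma)^{1/\delta}$. This is the relaxation front in the tail, of the kind studied in Ref.~\cite{CL}. Put $m=P^2f(P)/b$. Equation (\ref{hom}) is equivalent to
\begin{equation}
\|\rme^{-\tau A/2}v\|^2\sim m .
\label{goal}
\end{equation}
Fix $L>0$, put $p_L=P-L/b$, and split $v=p$ into
\[
v_1=p\,1_{p<p_L},\quad v_2=(p-P)1_{p\ge p_L},\quad v_3=P\,1_{p\ge p_L}.
\]

The first part has already relaxed. Indeed, $Au=v_1$ is solved by
\[
u(p)=\int_0^p\frac{\rmd q}{f(q)D(q)}\int_q^\infty v_1f\,\rmd q' .
\]
This function is constant beyond $p_L$, and $u\lesssim(1+p)^{3-2\delta}/f$ below it. Hence $\|u\|^2\lesssim P^2/[b^5f(p_L)]$. Since $\|A\rme^{-\tau A/2}\|\le1/\tau$ and $f(p_L)\sim\rme^Lf(P)$,
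\[
\limsup_{\tau\to\infty}\|\rme^{-\tau A/2}v_1\|^2/m\lesssim\rme^{-L},
\]
with a constant independent of $L$. The second part is small from the start, because $\|v_2\|^2=O(f(P)/b^3)=o(m)$.

For the third part, use the variable $z=b(p-P)$ and measure time in units of $\tau$. If $Z_s$ is the rescaled diffusion process, killed at $p=0$, then
\[
\frac{(v_3,\rme^{-\tau A}v_3)}{m}
=\int_{-L}^\infty\frac{f(P+z/b)}{f(P)}\Pr{}_{\!z}(Z_1\ge-L)\,\rmd z .
\]
The weight tends to $\rme^{-z}$, both locally uniformly and in $L^1(-L,\infty)$. The scale and speed densities of $Z$ converge locally uniformly to those of the generator
\begin{equation}
\rme^{z}\partial_z\,\rme^{-2z}\partial_z .
\label{lim}
\end{equation}
The process stopped on leaving any bounded interval therefore converges in law \cite{St}.

The stopping can be removed. The limit process does not reach $+\infty$. The probability of returning from $-L'$ to $-L$ before being killed is a ratio of values of the scale function $\int_0^p\rmd q/(fD)$. It tends to $\rme^{-2(L'-L)}$, which is small for large $L'$. So the integral converges to the same expression for the process (\ref{lim}), killed at $-\infty$.

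In the variable $Y=\rme^z$, the generator (\ref{lim}) is $Y\partial_Y^2-\partial_Y$, that of a squared Bessel process. Its survival probability at time $s$ is $1-(1+Y/s)\rme^{-Y/s}$, as one checks by substitution in the backward equation. As $L\to\infty$ the integral therefore increases to
\[
\int_0^\infty\frac{1-(1+Y)\rme^{-Y}}{Y^2}\,\rmd Y=1 .
\]
The triangle inequality now gives Eq.~(\ref{goal}), and proves Result 3.

By Eq.~(\ref{msd}), $\sigma_\theta^2/Nt$ grows as $(\ln\tau)^{5/\delta-2}$ for $\delta<5/2$ and as $\ln\ln\tau$ for $\delta=5/2$. Equation (\ref{kappa}) checks the threshold independently, since its integrand behaves as $p^{4-2\delta}$. For the equilibrium at $U>U_c$ we obtain
\begin{equation}
C\sim\frac{(2T)^{5/2}}{2\pi\tau\sqrt{\ln\tau}},\quad
\sigma_\theta^2\sim\frac2\pi(2T)^{5/2}Nt\sqrt{\ln\tau},
\label{gauss}
\end{equation}
in place of $\ln\tau/\tau$ and $Nt\ln^2\tau$ \cite{BD,YBD}.

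The origin of the difference is simple. Reference~\cite{BD} passes to the variable $\xi=\int\rmd p/\sqrt D$ and replaces the stationary density $f\sqrt D$ by $\xi^{-3}$, which leads to a Bessel problem equivalent to (\ref{lim}). The density is in fact proportional to $\xi^{-3}(\ln\xi)^{3/\delta-3}$. The omitted factor is exactly the one separating the two laws, and they agree only at $\delta=1$.

The simulations of Ref.~\cite{YBD}, at $N=10^4$, were fitted to the older form with two adjustable constants. The fitted curve lies above Eq.~(\ref{gauss}) at large $\tau$. We have not determined how much of this is due to finite $N$ and how much to finite $\tau$.

\subsection{Diffusion in the Water-Bag State}

The quasi-stationary state of Ref.~\cite{Y} is $f=1/2p_0$ for $|p|<p_0$, with $p_0^2=6U-3$. It is stable for $p_0^2>1/2$. With $q=p_0^2-p^2$, Eq.~(\ref{Dhom}) gives
\begin{equation}
\epsilon=1-\frac1{2q},\qquad\frac1D=\frac{p_0}{\pi}\frac{(2q-1)^2}{q^2}.
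\end{equation}
This state has undamped modes, at $q=1/2$. Following Ref.~\cite{BD}, we assume that Eq.~(\ref{FP}) applies to it nevertheless. The operator $A$ is well defined, because $1/D$ is locally integrable and has only an isolated zero.

\begin{result}
For a stable water bag, diffusion is normal, with
\begin{equation}
\kappa=\frac1\pi\left(\frac{8p_0^5}{15}-\frac{2p_0^3}{3}+\frac{p_0}{4}\right).
\label{wb}
\end{equation}
If also $p_0^2\le(1+\sqrt2)/2$, then $C(\tau)\le C(0)\rme^{-\pi p_0\tau}$ for all $\tau$, and $\ln C(\tau)\sim-\pi p_0\tau$.
\end{result}

Here $W=fq/2$, so Eq.~(\ref{kappa}) reads $\kappa=\pi^{-1}\int_0^{p_0}(q-\frac12)^2\rmd p$. This is Eq.~(\ref{wb}).

For the decay rate, put $\lambda=\pi p_0$, $s=p/p_0$ and $j=\sqrt q\,\rme^{-as^2}$. Differentiation gives
\[
\begin{split}
-q\left(\frac{j''}{j}+\frac\lambda D\right)
={}&2a-6as^2-4a^2s^2(1-s^2)\\
&-4p_0^2(q-1).
\end{split}
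\]
For $p_0\le1$ the right side is nonnegative with $a=0$. For $p_0>1$ we take $a=1/2$, and it becomes
\[
1-4p_0^2(p_0^2-1)+4(p_0^4-1)s^2+s^4,
\]
which is nonnegative in the stated range.

Let $w'$ be square integrable with $w(p_0)=0$. Expand $\int_0^{p_0}(w'-wj'/j)^2\rmd p\ge0$ and integrate by parts. The boundary terms vanish, because $j'(0)=0$ and $w^2=o(p_0-p)$. We find $\int w'^2\ge\lambda\int w^2/D$. Choosing $w=\int_p^{p_0}u$ with $u(0)=0$ gives
\[
\Big(\int u^2\Big)^2=\Big(\int wu'\Big)^2
\le\frac1\lambda\int u^2\int Du'^2 .
\]
Thus $A\ge\lambda$, which is the upper bound on $C$.

Near the edge, $D\sim4\lambda\xi^2$ with $\xi=p_0-p$. Take $u=\xi^{-1/2}\varphi(\ln\xi)$, where $\varphi\ge0$ is smooth and compactly supported. As its support is shifted to $-\infty$,
\[
\frac{\cE(u)}{\|u\|^2}\to\lambda\left(1+4\frac{\int\varphi'^2}{\int\varphi^2}\right).
\]
This is arbitrarily close to $\lambda$ for wide $\varphi$. Applying Eq.~(\ref{Jensen}) to a small multiple of $u$ completes the proof.

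At $U=0.69$ we have $p_0^2=1.14$, inside the stated range. The integrated correlation time is $N\kappa/C(0)=0.164N$, and the final decay time is $0.298N$. These values contain no adjustable parameter. The fits of Ref.~\cite{Y} have integrated times $0.19N$ for $N=10^3$ and $0.23N$ for $N=10^4$, which are comparable though larger. By Eq.~(\ref{C}), $C$ is a positive mixture of exponentials, as was suggested there. The mixture has a gap, so the stretching is transient.

\subsection{Finite Degrees of Freedom}

The scale $\Lambda$ of Result 1 also appears in the exact dynamics.

\begin{result}
Fix $U>1/2$, and draw the initial condition of system (\ref{H}) from the microcanonical measure with zero total momentum. There are constants $\Gamma$ and $N_0$, depending only on $U$, with the following property. For $N\ge N_0$ and $N\le t\le\exp(N^{1/3})$, there is a momentum $P$ such that $\phi(p)=1_{|p-P|\le1}$ satisfies
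\begin{equation}
{\rm Cov}[\phi(p_1(s)),\phi(p_1(0))]\ge\rme^{-\Gamma\Lambda(t)}
\label{finite}
\end{equation}
for all $0\le s\le t$.
\end{result}

Put $R=(a_1\ln t)^{1/2}$ and $P=a_2\Lambda(t)^{1/2}$. We choose $a_1$ large, then $a_2$, and finally $N_0$. We first show that $I=p_1-P$ is almost conserved in the region
\[
\cD=\{|I|\le R,\ |p_j|\le R\ \text{for}\ j\ge2\}.
\]
The method is one-frequency averaging \cite{Nei,BGG}, in a norm which makes the estimates independent of $N$.

Measure angles in units of $\ell=\frac14\ln R$ and momenta in units of $R$, and take the maximum over all coordinates. Let $\cD_\rho$ be the complex $\rho$-neighborhood of $\cD$. Let $|G|_\rho$ be the supremum on $\cD_\rho$ of the Hamiltonian vector field of $G$. Up to a constant, $H=PI+G_0+V_0$, where $G_0$ is quadratic in $I,p_2,\dots,p_N$ and $V_0$ is the potential. Since $|\sin(\theta_i-\theta_j)|\le\rme^{2\ell}$ on $\cD_1$,
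\[
|G_0|_1\le2R/\ell,\qquad|V_0|_1\le R^{-1/2}.
\]

Set $E=3R/\ell$ and $d=8\pi E/P$. Suppose that after $k$ steps $H=PI+G_k+V_k$ on $\cD_\rho$, with $\rho=1-kd$. Suppose also that $G_k$ is independent of $\theta_1$ and that $|V_k|_\rho\le2^{-k}R^{-1/2}$. Let $\bar V_k$ be the average of $V_k$ over $\theta_1$, and define
\[
w_k=\frac1{2\pi P}\int_0^{2\pi}(u-\pi)V_k(\theta_1+u)\,\rmd u .
\]
Then $\{PI,w_k\}=\bar V_k-V_k$ and $|w_k|_\rho\le\pi|V_k|_\rho/2P\le d/8$. Let $\Psi^u$ be the flow of $w_k$. Composing $H$ with $\Psi^1$ gives $G_{k+1}=G_k+\bar V_k$ and
\[
V_{k+1}=\int_0^1\{G_k+uV_k+(1-u)\bar V_k,\,w_k\}\circ\Psi^u\,\rmd u .
\]
The first entry of the bracket has norm at most $E$. Cauchy's estimate gives
\[
|\{G,w_k\}|_{\rho-d/2}\le4|G|_\rho|w_k|_\rho/d .
\]
The flow maps $\cD_{\rho-d}$ into $\cD_{\rho-d/2}$, and composition with it costs a factor at most $\exp(2|w_k|_\rho/d)\le2$. Hence
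\[
|V_{k+1}|_{\rho-d}\le\frac{4\pi E}{Pd}|V_k|_\rho=\tfrac12|V_k|_\rho .
\]

We may take $n=\lfloor P\ell/48\pi R\rfloor$ steps while keeping $\rho\ge1/2$. For large $a_2$ this gives $2^{-n}\le1/Pt$. The total transformation and its inverse change $I$ by at most $\pi\sqrt R/P$, and the transformed $I$ drifts at a rate at most $2^{-n}\sqrt R$. Consequently, up to time $t$ and while the orbit stays in $\cD$,
\begin{equation}
|I(0)|\le1/P\ \Longrightarrow\ |I(s)|\le8\sqrt R/P .
\label{adiab}
\end{equation}

It remains to show that most such orbits stay in $\cD$. Given the angles, the momenta are uniform on a sphere in the plane $\sum p_j=0$. Its squared radius is $N\Theta$, with $2U-1\le\Theta\le2U$. The conditional density of $p_1$ is proportional to
\[
[1-p_1^2/(N-1)\Theta]^{(N-4)/2}.
\]
In our range $P^2/N\to0$. The logarithmic derivative of this density near $P$ is therefore $O(P)$, and $m=\Pr(|I|\le1/P)$ satisfies $-\ln m\asymp P^2$. Given also $p_1$ near $P$, the other momenta are again uniform on a sphere, so that $\Pr(|p_j|\ge R-1)\le2\rme^{-cR^2}$.

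Suppose that an orbit with $|I(0)|\le1/P$ is outside $\cD$ at some time up to $t$. We have Eq.~(\ref{adiab}) and $|\dot p_j|\le1$. At some multiple of $1/P$ in $[0,t]$, the orbit must then have both $|I|\le8\sqrt R/P$ and $|p_j|\ge R-1$ for some $j\ge2$. By invariance of the measure, the probability of this is at most
\[
(Pt+1)N\,\rme^{O(\sqrt R)-cR^2}\,m\le m/2 ,
\]
for large $a_1$, since $N\le t$.

Thus $\phi(p_1(s))=1$ throughout $[0,t]$ with probability at least $m/2$. Since $\langle\phi\rangle\le\rme^{O(P)}m$, the covariance is at least $m/2-\rme^{O(P)}m^2\ge m/4$. This proves Result 5.

Taking $s=t=N^2$ shows that no stretched exponential of $t/N$, with parameters independent of $N$, bounds the correlations of all functions $|\phi|\le1$ of the momentum. Result 5 does not bound $\langle p_1(t)p_1(0)\rangle$ itself, because the positivity used in Eq.~(\ref{Jensen}) is not available for that quantity at finite $N$.

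\section{Summary}
\label{sec:sum}

We have derived the long-time laws of diffusion for globally coupled rotators from the test-particle kinetic equation, with collective effects retained. Whether diffusion in a stationary state is normal depends on which resonant partners a fast rotator can find.

At magnetized equilibrium, harmonics of slower rotators supply these resonances. The correlation follows the universal law (\ref{main}), diffusion is normal, and its coefficient diverges at the transition according to Eq.~(\ref{crit}). In homogeneous states with tails $\exp(-\gamma|p|^\delta)$, the correlation follows Eq.~(\ref{hom}), and diffusion is anomalous exactly for $\delta\le5/2$. For the water bag at $U=0.69$, the final decay is exponential. In none of these cases is the asymptotic law a stretched exponential.

These laws take $N\to\infty$ before $\tau\to\infty$. The corrections to the logarithmic ones are expected to decrease slowly, so Eqs.~(\ref{kappaeq}) and (\ref{wb}) are the most direct targets for simulation. We have not treated the non-stationary stage. At finite $N$ we have proved only the lower bound (\ref{finite}), and a matching upper bound below $U_c$ remains open.

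\end{document}
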